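\documentclass[11pt]{article}
\usepackage[margin=1.05in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem{remark}{Remark}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\ch}{\mathrm{ch}}
\newcommand{\eff}{\mathrm{eff}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\sech}{sech}

\title{Sharp limits on the speed and precision of mortal diffusive searchers\\ at every inactivation rate}
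\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A mortal searcher can be inactivated before it reaches its target. In the limit of fast inactivation, the first passage time (FPT) of a surviving searcher is known to depend on the geometry only through a geodesic distance. In this paper, we treat every inactivation rate, for general diffusions and Markov chains that satisfy detailed balance. We prove that the conditional FPT is a mean-preserving spread of the FPT of an explicit one-dimensional diffusion, and that an empty straight channel gives the least variable round trip of all geometries with the same survival probability. We also prove a variational formula for the survival probability. It shows that the effect of the geometry on survival and on the mean round trip is encoded in one concave function of the inactivation rate, whose slope falls from the mean commute time to the geodesic time $L^{2}/D$. Thus, at equal survival probability, inactivation reduces the delay caused by obstacles monotonically. Finally, we prove that on the scale of strong attenuation, every concave function compatible with the distance to the target is produced by some arrangement of obstacles, so that there are no further constraints.
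\end{abstract}

\section{Introduction}

Many cellular events begin when a diffusing molecule (the ``searcher'') first arrives at a particular place (the ``target''). The waiting time for this arrival is a first passage time (FPT) \cite{redner}. For a protein that carries a signal from the membrane to the nucleus, two features of the cell shape the FPT. The cytosol is crowded with organelles, and the protein is ``mortal,'' since it may be inactivated on the way \cite{meerson,grebenkov,ma}.

Ma et al.\ \cite{ma} found that these features work against each other. Let $\tau$ be the FPT and let $\sigma$ be an independent exponential lifetime with rate $\lambda$. In reconstructed B cells, they observed that conditioning on $\tau<\sigma$ makes the signal (i) faster, (ii) less sensitive to organelles, and (iii) less variable. Lawley \cite{lawley} explained these observations and confirmed a conjecture of \cite{ma} by proving in great generality that
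\begin{align}\label{old}
\E[\tau^{n}\,|\,\tau<\sigma]\sim\Big(\frac{L}{2\sqrt{D\lambda}}\Big)^{n}\quad\text{as }\lambda\to\infty,
\end{align}
where $D$ is the diffusivity and $L$ is the length of the shortest path that avoids the obstacles.

The limit in \eqref{old} is taken with the geometry fixed, so it does not say what happens at the rate in a given cell. This matters. We show in section~\ref{lattice} that among many small obstacles, \eqref{old} is off by a constant factor over a wide range of rates at which survival is already exponentially unlikely. The biological questions therefore concern finite $\lambda$. Does more inactivation always reduce the effect of obstacles? How precise can a signal be if a given fraction of the molecules must survive? Which dependences on $\lambda$ can obstacles produce?

In this paper, we answer these three questions for searchers that satisfy detailed balance and start from a single state or a well-mixed compartment. The main step is to find, for each $\lambda$, a coordinate in which the problem is exactly one-dimensional. The resulting inequalities hold at every rate, assume no small parameter, and are sharp. One of them appears to be new even without inactivation: the commute time of any reversible Markov chain is a mean-preserving spread of a Brownian commute time.

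Section~\ref{summary} summarizes the results, and section~\ref{math} states and proves the general theorems. Section~\ref{examples} applies them to Markov chains and to diffusion among obstacles, and classifies the possible effects of obstacles. The last section treats other initial conditions and compares our results with earlier work.

\section{Summary of main results}\label{summary}

Let $\tau$ be the FPT from a source $a$ to a target $b$, and let $R$ be the time of the round trip from $a$ to $b$ and back. We write
\[
\E_{\lambda}[\tau]:=\E[\tau\,|\,\tau<\sigma],\qquad \E_{\lambda}[R]:=\E[R\,|\,R<\sigma],
\]
and similarly $\Var_{\lambda}$. We call a survival probability a \emph{yield}. Define the \emph{attenuation} $\theta=\theta(\lambda)\ge0$ and the function $\Psi$ by
\begin{align}\label{theta}
\P(R<\sigma)=\sech^{2}\theta,\qquad \Psi(\lambda):=\theta(\lambda)^{2}.
\end{align}
An empty channel of length $\ell$ has $\Psi(\lambda)=\lambda\ell^{2}/D$. When $\theta$ is large, $e^{-\theta}$ is comparable to the geometric mean of the two one-way yields.

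Our first result (Theorem~\ref{concave}) is a variational formula for $\Psi$. It implies that in every geometry,
\begin{align}\label{sum1}
\Psi\text{ is concave},\qquad \Psi'(0)=T:=\E[R],\qquad\Psi'(\infty)=L^{2}/D,
\end{align}
where the last identity is for diffusion among reflecting obstacles. The conditional means are given by
\begin{align}\label{sum2}
\E_{\lambda}[R]=\Psi'(\lambda)\frac{\tanh\theta}{\theta},\qquad
\Big|\E_{\lambda}[\tau]-\frac12\E_{\lambda}[R]\Big|\le\frac{1}{2\lambda}.
\end{align}
Hence, at equal yield, obstacles lengthen the mean round trip by a factor proportional to $\Psi'(\lambda)$, and this factor can only fall as $\lambda$ grows. Letting $\lambda\to\infty$ in \eqref{sum2} recovers the mean in \eqref{old}.

Our second result (Theorem~\ref{order}) concerns entire distributions. The conditional law of $\tau$ is a mean-preserving spread of the corresponding law for a one-dimensional diffusion. For the round trip, the comparison does not depend on the geometry at all:
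\begin{align}\label{sum3}
\E_{\lambda}\Big[\Xi\Big(\frac{R}{\E_{\lambda}[R]}\Big)\Big]\ge\E\Big[\Xi\Big(\frac{R^{\ch}}{\E[R^{\ch}]}\Big)\Big]\quad\text{for every convex function }\Xi,
\end{align}
where $R^{\ch}$ is the conditional round trip time in an empty channel with the same yield. For the one-way trip, we also prove that
\begin{align}\label{sum4}
\Var_{\lambda}[\tau]\ge\frac1\theta\Big(\E_{\lambda}[\tau]-\frac{1}{4\lambda}\Big)_{+}^{2}.
\end{align}
So once the conditional FPT is much longer than a mean lifetime, a relative precision $\eps$ requires an attenuation of at least about $\eps^{-2}$, whatever the geometry.

Our third result (Theorem~\ref{all}) is a converse to \eqref{sum1}. For obstacles in a slab of thickness $\ell$, the scaling limits of $\Psi$ under strong attenuation are exactly the nonnegative concave functions with slope at least $\ell^{2}/D$.

\section{General analysis of a reversible searcher}\label{math}

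We use Dirichlet forms so that one proof covers both Markov chains and diffusions. Little is lost by reading $\cE(u,v)$ as $D\int\nabla u\cdot\nabla v\,\dd x$, $\Gamma(u,v)$ as $D\nabla u\cdot\nabla v\,\dd x$, and $m$ as Lebesgue measure. The notation $\sim$ means that a ratio tends to one.

\begin{definition}
Let $M$ be a compact metric space with a finite measure $m_{0}$ of full support. Let $X$ be the diffusion of an irreducible, regular, strongly local Dirichlet form $(\cE,\cF)$ on $L^{2}(m_{0})$. A finite positive measure $\nu$ is \textbf{admissible} if it charges no set of zero capacity, and then $A^{\nu}$ denotes the positive continuous additive functional with Revuz measure $\nu$. Let $\zeta_{K}$ be the entrance time of $X$ to a set $K$.

A \textbf{reversible searcher} consists of such an $X$, two distinct points $a,b$ of positive capacity, and an admissible measure $m\neq0$. Physical time is measured by $A^{m}$. Thus $\tau:=A^{m}_{\zeta_{b}}$, and $R$ is the value of $A^{m}$ at the first visit to $a$ after $\zeta_{b}$. We assume that $x\mapsto\E_{x}[\tau]$ is bounded. The searcher starts at $a$ unless we say otherwise.
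\end{definition}

Conditioning on survival means weighting paths by $e^{-\lambda\tau}$ or $e^{-\lambda R}$. We use quasi-continuous versions of functions, and pointwise statements hold outside a set of zero capacity, so in particular at $a$ and $b$. Let $\cA$ be the set of bounded functions in $\cF$, and put
\[
\cE_{\nu}(u,v):=\cE(u,v)+\int uv\,\dd\nu .
\]
We need three standard facts \cite[sections 3.2, 4.6, 4.7, 5.1, 6.1]{fot}.
\begin{enumerate}[(F1)]
\item The set $\cA$ is an algebra that contains the constants and is stable under composition with Lipschitz, piecewise $C^{1}$ functions. We have $\cE(u,v)=\int\dd\Gamma(u,v)$, where the energy measure $\Gamma$ obeys the product rule, the chain rule, and the Cauchy--Schwarz inequality. The measure $\Gamma(u):=\Gamma(u,u)$ is admissible, and it vanishes only if $u$ is constant.
\item Let $\nu$ be admissible, $\varnothing\ne K\subset\{a,b\}$, and $\xi:K\to\R$. Then $\zeta_{K}<\infty$ almost surely, and $\E_{x}[\exp(-A^{\nu}_{\zeta_{K}})\xi(X(\zeta_{K}))]$ is the unique $u\in\cA$ such that $u=\xi$ on $K$ and $\cE_{\nu}(u,v)=0$ for all $v\in\cA$ that vanish on $K$.
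\item If $\lambda>0$ and $w$ is bounded, then $Gw(x):=\E_{x}\int_{0}^{\zeta_{b}}e^{-\lambda A^{m}_{s}}w(X(s))\,\dd A^{m}_{s}$ belongs to $\cA$, vanishes at $b$, and satisfies $\cE_{\lambda m}(Gw,v)=\int wv\,\dd m$ for all $v\in\cA$ with $v(b)=0$.
\end{enumerate}

Given $\nu$, let $h_{a},h_{b}$ be the solutions in (F2) with $K=\{a,b\}$ and with data $\mathbf 1_{\{a\}}$ and $\mathbf 1_{\{b\}}$. Define
\[
Y_{ij}:=\cE_{\nu}(h_{i},h_{j})\quad\text{for }i,j\in\{a,b\},\qquad c:=-Y_{ab}.
\]
For $\phi\in\cA$ with $\inf\phi>0$, define the effective resistance of the weight $\phi^{2}$ by
\[
\frac{1}{\Res(\phi)}:=\inf\Big\{\int\phi^{2}\,\dd\Gamma(w):w\in\cA,\ w(b)-w(a)=1\Big\}.
\]

\begin{theorem}\label{concave}
For every reversible searcher and every $\lambda\ge0$,
\begin{align}\label{var}
\Psi(\lambda)=\min_{\phi\in\cA,\ \inf\phi>0}\ \Res(\phi)\Big(\cE(\phi,\phi)+\lambda\int\phi^{2}\,\dd m\Big).
\end{align}
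Hence $\Psi$ is concave and $\Psi(0)=0$. The functions $\Psi'(\lambda)$ and $\Psi(\lambda)/\lambda$ are nonincreasing. They tend to $T=\E[R]$ as $\lambda\to0$, and to
\begin{align}\label{Tinf}
T_{\infty}:=\inf_{\phi}\Res(\phi)\int\phi^{2}\,\dd m\quad\text{as }\lambda\to\infty.
\end{align}
\end{theorem}

We next define the one-dimensional coordinate. Fix $\lambda>0$, take $\nu=\lambda m$, and set
\begin{align}\label{fpsi}
f_{\pm}:=\frac{h_{a}}{\sqrt{Y_{aa}}}+e^{\pm\theta}\frac{h_{b}}{\sqrt{Y_{bb}}},\qquad
f:=\sqrt{f_{+}f_{-}},\qquad\psi:=\frac12\ln\frac{f_{+}}{f_{-}}.
\end{align}
Then $0\le\psi\le\theta$, $\psi(a)=0$, and $\psi(b)=\theta$. For an admissible $\eta$, let $\bar\eta$ be the measure on $[0,\theta]$ obtained as the image of $f^{2}\eta/\tanh\theta$ under $\psi$.

The \emph{channel} is reflected Brownian motion on $[0,\theta]$ with generator $\dd^{2}/\dd x^{2}$, source $0$, target $\theta$, and inactivation rate $1$. Let $\mathsf L^{x}$ be its occupation density at $x$ during the trip from $0$ to $\theta$, conditioned on surviving that trip. Let $R^{\ch}$ be its round trip time, conditioned on surviving the round trip, so that
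\begin{align}\label{Rch}
\E[e^{-sR^{\ch}}]=\frac{\cosh^{2}\theta}{\cosh^{2}(\theta\sqrt{1+s})}.
\end{align}
We write $U\succeq V$ if $\E[\Xi(U)]\ge\E[\Xi(V)]$ for every convex $\Xi$. This is the convex order, and it forces equal means.

\begin{theorem}\label{order}
For every reversible searcher and every $\lambda>0$, the following hold.
\begin{enumerate}[(i)]
\item Conditioned on $\tau<\sigma$, we have $\tau\succeq\tau^{\ch}:=\int\mathsf L^{x}\,\bar m(\dd x)$.
\item Conditioned on $R<\sigma$, we have $R/\E_{\lambda}[R]\succeq R^{\ch}/\E[R^{\ch}]$.
\end{enumerate}
Without inactivation, $R/T\succeq R^{0}$, where $\E[e^{-sR^{0}}]=\sech^{2}\sqrt s$.
\end{theorem}

The variable $\tau^{\ch}$ is the conditional FPT of the one-dimensional diffusion with speed measure $\bar m$ and killing measure $\dd x$. The variable $R^{0}$ is the round trip time of Brownian motion on an interval, scaled to have mean one.

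\begin{remark}\label{space}
The proof of (i) and (ii) works verbatim if $\lambda m$ is replaced by $\lambda(x)m(\dd x)$, for any bounded $\lambda(x)\ge0$ that is not zero $m$-almost everywhere. Hence no spatial pattern of inactivation gives a more precise round trip than the empty channel at the same yield.
\end{remark}

\begin{corollary}\label{cor}
For every reversible searcher and every $\lambda>0$, \eqref{sum2} and \eqref{sum4} hold. Moreover,
\begin{align}\label{coreq}
\E_{\lambda}[\tau]\le\frac12\sqrt{\frac T\lambda}+\frac1{2\lambda},\qquad
\frac{\Var_{\lambda}[R]}{(\E_{\lambda}[R])^{2}}\ge\frac{\sinh2\theta-2\theta}{4\theta\sinh^{2}\theta}.
\end{align}
\end{corollary}

In an empty channel, the second bound in \eqref{coreq} is an equality. The first bound and \eqref{sum4} are attained there to leading order as $\theta\to\infty$.

The idea of the proofs is easiest to see for the equation $\Delta u=\lambda u$. Both $fe^{\psi}$ and $fe^{-\psi}$ solve it, and so
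\[
\nabla\cdot(f^{2}\nabla\psi)=0,\qquad\Delta f=(\lambda-|\nabla\psi|^{2})f.
\]
It follows that $fF(\psi)$ is a solution whenever $F''=F$. The coefficients in \eqref{fpsi} are chosen so that the conditions at $a$ and $b$ also become those of the channel. This structure survives if we add inactivation at any rate of the form $g(\psi)|\nabla\psi|^{2}$. Varying $g$ identifies the conditional expectation of physical time given the motion of $\psi(X)$, and Jensen's inequality gives the convex order.

\subsection{Four lemmas and the proofs of Theorems~\ref{concave} and \ref{order}}

\begin{lemma}\label{port}
If $\nu$ and $\eta$ are admissible, then $c,Y_{aa},Y_{bb}>0$ and
\begin{align}\label{porteq}
\E_{a}\big[e^{-A^{\nu}_{\zeta_{b}}}\big]=\frac{c}{Y_{aa}},\qquad
\frac{\E_{a}\big[A^{\eta}_{\zeta_{b}}e^{-A^{\nu}_{\zeta_{b}}}\big]}{\E_{a}\big[e^{-A^{\nu}_{\zeta_{b}}}\big]}
=\int\Big(\frac{h_{a}^{2}}{Y_{aa}}+\frac{h_{a}h_{b}}{c}\Big)\dd\eta.
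\end{align}
The same formulas hold with $a$ and $b$ exchanged.
\end{lemma}

Take $\nu=0$, so that $h_{a}+h_{b}=1$ and $Y_{aa}=Y_{bb}=c=1/\Res(1)$. Then Lemma~\ref{port} gives the commute time identity $T=m(M)\Res(1)$ of \cite{chandra}. In particular $0<T<\infty$, and so $0<\theta<\infty$ for $\lambda>0$. Taking $\nu=\lambda m$ and using the strong Markov property gives
\begin{align}\label{cosh}
\cosh\theta=\sqrt{Y_{aa}Y_{bb}}/c.
\end{align}

\begin{lemma}\label{ground}
Let $\lambda>0$. Then $f$, $1/f$, and $\psi$ belong to $\cA$, and for all $v,w\in\cA$,
\begin{align}
\int f^{2}\,\dd\Gamma(\psi,w)&=\tanh\theta\,\big(w(b)-w(a)\big),\label{flux}\\
\cE_{\lambda m}(fv,fw)&=\int f^{2}\,\dd\Gamma(v,w)+\int f^{2}vw\,\dd\Gamma(\psi).\label{gs}
\end{align}
\end{lemma}

\begin{lemma}\label{reduce}
Let $\lambda>0$ and let $g\ge0$ be continuous on $[0,\theta]$. Let $h_{i},Y_{ij}$ belong to the measure $\nu=\lambda m+g(\psi)\Gamma(\psi)$. Let $h_{i}^{\ch},Y_{ij}^{\ch}$ belong to the form $\int_{0}^{\theta}u'v'\,\dd x$ and the measure $(1+g)\,\dd x$, with $0$ and $\theta$ in the roles of $a$ and $b$. Then
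\[
h_{i}=\frac{f\,h_{i}^{\ch}(\psi)}{f(i)},\qquad Y_{ij}=\frac{\tanh\theta}{f(i)f(j)}\,Y_{ij}^{\ch},\qquad i,j\in\{a,b\}.
\]
\end{lemma}

The last lemma does not use the point $a$ unless the searcher starts there.

\begin{lemma}\label{oneway}
Let $\lambda>0$. Suppose the searcher has initial law $\rho$, which is either $\delta_{a}$ or $\varrho\,m$ with $\varrho$ bounded. Put $\gamma:=h_{a}/Y_{aa}$ (for $\nu=\lambda m$) in the first case and $\gamma:=G\varrho$ in the second. Let
\[
u(x):=\E_{x}[e^{-\lambda\tau}],\qquad p:=\int u\,\dd\rho,\qquad\hat\rho:=\frac{u\rho}{p},\qquad v:=\frac{\gamma}{pu}.
\]
Then for every $r>0$,
\begin{align}\label{onewayeq}
\E_{\lambda}[\tau]\le\Big(\frac12\Var_{\lambda}[\tau]\int\ln_{+}(v/r)\,\dd\hat\rho\Big)^{1/2}+r\int u^{2}\,\dd m .
\end{align}
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{concave}]
For $\lambda=0$, take $\phi=1$. Let $\lambda>0$. For any $\phi$ in \eqref{var}, apply \eqref{gs} with $v=w=\phi/f$ and test the resistance with $\psi/\theta$. This gives
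\[
\cE_{\lambda m}(\phi,\phi)\ge\int\phi^{2}\,\dd\Gamma(\psi)\ge\frac{\theta^{2}}{\Res(\phi)}.
\]
We check that equality holds for $\phi=f$. By \eqref{gs} with $v=w=1$ and \eqref{flux} with $w=\psi$,
\begin{align}\label{mass}
\cE_{\lambda m}(f,f)=\int f^{2}\,\dd\Gamma(\psi)=\theta\tanh\theta .
\end{align}
If $w(b)-w(a)=1$, then \eqref{flux} and the Cauchy--Schwarz inequality give $\tanh^{2}\theta\le\theta\tanh\theta\int f^{2}\,\dd\Gamma(w)$. Hence $\Res(f)\le\theta/\tanh\theta$, and \eqref{var} follows.

A minimum of affine functions is concave, and $\Psi$ is smooth for $\lambda>0$ by \eqref{theta}. As $\lambda\to0$, we have $\sech^{2}\theta=\E[e^{-\lambda R}]=1-\lambda T+o(\lambda)$, so $\Psi'(0)=T$. Dividing \eqref{var} by $\lambda$ and taking the infimum over $\lambda$ gives $\Psi(\lambda)/\lambda\to T_{\infty}$. By concavity, $\Psi'$ has the same limit.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{order}]
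(i) Let $B_{g}$ be the value at time $\zeta_{b}$ of the additive functional of $g(\psi)\Gamma(\psi)$, and let $B_{g}^{\ch}:=\int g(x)\mathsf L^{x}\,\dd x$. Insert Lemma~\ref{reduce} into \eqref{porteq}. The first expression in \eqref{porteq} becomes $f(a)/f(b)$ times the corresponding expression for the channel, and this factor does not depend on $g$. The second becomes
\begin{align}\label{same}
\int\Big(\frac{(h_{a}^{\ch})^{2}}{Y_{aa}^{\ch}}+\frac{h_{a}^{\ch}h_{b}^{\ch}}{c^{\ch}}\Big)\dd\bar\eta ,
\end{align}
which is the corresponding expression for the channel and the measure $\bar\eta$. Taking $\eta=m$ and normalizing by the case $g=0$, we obtain
\begin{align}\label{joint}
\E_{\lambda}[e^{-B_{g}}]=\E[e^{-B_{g}^{\ch}}],\qquad
\E_{\lambda}[\tau e^{-B_{g}}]=\E[\tau^{\ch}e^{-B_{g}^{\ch}}].
\end{align}

Let $g$ range over the countable set of polynomials with rational coefficients that are nonnegative on $[0,\theta]$. Write $\mathbf B=(B_{g})_{g}$ and $\mathbf B^{\ch}=(B_{g}^{\ch})_{g}$. Since $B_{g+g'}=B_{g}+B_{g'}$, the identities \eqref{joint} equate all mixed moments of the bounded variables $e^{-B_{g}}$. Hence $\mathbf B$ and $\mathbf B^{\ch}$ have the same law, and
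\[
\E_{\lambda}[\tau H(\mathbf B)]=\E[\tau^{\ch}H(\mathbf B^{\ch})]\quad\text{for every bounded measurable }H.
\]
Choose polynomials $g_{n}$ in our set with $g_{n}\,\dd x\to\bar m$ weakly. Since $\mathsf L^{x}$ is continuous in $x$, we have $\tau^{\ch}=\lim_{n}B_{g_{n}}^{\ch}$. Thus $\tau^{\ch}=H_{0}(\mathbf B^{\ch})$ for a measurable $H_{0}$. It follows that $\E_{\lambda}[\tau\,|\,\mathbf B]=H_{0}(\mathbf B)$, which has the law of $\tau^{\ch}$. Jensen's inequality proves (i).

(ii) Take $g\equiv s\ge0$ and put $k=\sqrt{1+s}$. Then
\[
h_{a}^{\ch}=\frac{\sinh k(\theta-x)}{\sinh k\theta},\quad
h_{b}^{\ch}=\frac{\sinh kx}{\sinh k\theta},\quad
Y_{aa}^{\ch}=Y_{bb}^{\ch}=k\coth k\theta,\quad c^{\ch}=\frac{k}{\sinh k\theta}.
\]
The identity $\sinh^{2}y+\sinh^{2}z+2\cosh(y+z)\sinh y\sinh z=\sinh^{2}(y+z)$ gives
\begin{align}\label{flat}
\frac{(h_{a}^{\ch})^{2}}{Y_{aa}^{\ch}}+\frac{(h_{b}^{\ch})^{2}}{Y_{bb}^{\ch}}+\frac{2h_{a}^{\ch}h_{b}^{\ch}}{c^{\ch}}=\frac{\tanh k\theta}{k},
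\end{align}
which does not depend on $x$. Let $A^{\eta}$ now denote the total of the additive functional over the round trip, and let $B:=A^{\Gamma(\psi)}$. The two legs of the trip are independent. Hence Lemmas~\ref{port} and \ref{reduce}, together with \eqref{same} and \eqref{flat}, give
\[
\E[e^{-\lambda R-sB}]=\sech^{2}k\theta,\qquad
\E[A^{\eta}e^{-\lambda R-sB}]=\sech^{2}k\theta\,\frac{\tanh k\theta}{k}\,\bar\eta([0,\theta]).
\]
The first identity and \eqref{Rch} show that the conditional law of $B$ is that of $R^{\ch}$. Apply the second with $\eta=m$, and with $\eta=\Gamma(\psi)$, for which $\bar\eta([0,\theta])=\theta$ by \eqref{mass}. We find that
\[
\E_{\lambda}[Re^{-sB}]=\kappa\,\E_{\lambda}[Be^{-sB}]\quad\text{for all }s\ge0,\qquad\kappa:=\bar m([0,\theta])/\theta .
\]
By uniqueness of Laplace transforms, $\E_{\lambda}[R\,|\,B]=\kappa B$. Jensen's inequality proves (ii).

Finally, let $\lambda\to0$, so that $\theta\to0$. The variable $R^{\ch}/\theta^{2}$ has the law of $R^{0}$ weighted by $e^{-\theta^{2}R^{0}}$. By dominated convergence, the inequality in (ii) passes to the limit for each function $\Xi(y)=(y-y_{0})_{+}$. These functions determine the convex order among variables of equal mean.
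\end{proof}

\subsection{Proofs of Corollary~\ref{cor} and Lemmas~\ref{port}--\ref{oneway}}

\begin{proof}[Proof of Corollary~\ref{cor}]
Differentiating $\ln\E[e^{-\lambda R}]=-2\ln\cosh\theta$ gives the identity in \eqref{sum2}. The mean $\E_{\lambda}[R]$ is the sum of the two one-way conditional means. By Lemma~\ref{port}, their difference is
\[
\frac{\int h_{a}^{2}\,\dd m}{Y_{aa}}-\frac{\int h_{b}^{2}\,\dd m}{Y_{bb}}.
\]
Each term lies in $[0,1/\lambda]$, because $Y_{ii}\ge\lambda\int h_{i}^{2}\,\dd m$. This proves the inequality in \eqref{sum2}. By Theorem~\ref{concave}, $\Psi'/\theta\le\theta/\lambda\le\sqrt{T/\lambda}$, which gives the first bound in \eqref{coreq}. The second is Theorem~\ref{order}(ii) with $\Xi(y)=y^{2}$, since \eqref{Rch} gives
\[
\E[R^{\ch}]=\theta\tanh\theta,\qquad\Var[R^{\ch}]=\tfrac12(\theta\tanh\theta-\theta^{2}\sech^{2}\theta).
\]

For \eqref{sum4}, apply Lemma~\ref{oneway} with $\rho=\delta_{a}$. Here $p=c/Y_{aa}$ and $u=h_{b}+ph_{a}$, so that
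\[
v(a)=\frac{Y_{aa}}{c^{2}},\qquad\lambda\int u^{2}\,\dd m\le\cE_{\lambda m}(u,u)=Y_{bb}-\frac{c^{2}}{Y_{aa}}.
\]
By \eqref{cosh}, $v(a)\int u^{2}\,\dd m\le\lambda^{-1}\sinh^{2}\theta\le e^{2\theta}/(4\lambda)$. Taking $r=v(a)e^{-2\theta}$ in \eqref{onewayeq} gives $\E_{\lambda}[\tau]\le(\theta\Var_{\lambda}[\tau])^{1/2}+1/(4\lambda)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{port}]
For $v\in\cA$, the function $v-v(a)h_{a}-v(b)h_{b}$ vanishes at $a$ and $b$. Hence
\begin{align}\label{green}
\cE_{\nu}(h_{i},v)=Y_{ia}v(a)+Y_{ib}v(b).
\end{align}
We have $Y_{ii}>0$ because $h_{i}$ is not constant. Let $u(x)=\E_{x}[\exp(-A^{\nu}_{\zeta_{b}})]$. By (F2), $u=h_{b}+u(a)h_{a}$ and $\cE_{\nu}(u,h_{a})=0$. Hence $u(a)=c/Y_{aa}$, and $c>0$ because $u(a)>0$.

Let $h_{j}^{\eps}$ and $Y_{ij}^{\eps}$ belong to $\nu+\eps\eta$. Applying \eqref{green} for both measures to the pair $h_{i},h_{j}^{\eps}$ gives
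\[
Y_{ij}^{\eps}-Y_{ij}=\cE_{\nu+\eps\eta}(h_{i},h_{j}^{\eps})-\cE_{\nu}(h_{i},h_{j}^{\eps})=\eps\int h_{i}h_{j}^{\eps}\,\dd\eta.
\]
By (F2), $h_{j}^{\eps}\uparrow h_{j}$ as $\eps\downarrow0$. Therefore $Y_{ij}^{\eps}$ has right derivative $\int h_{i}h_{j}\,\dd\eta$ at $\eps=0$. Take the logarithmic right derivative of the first identity in \eqref{porteq} for $\nu+\eps\eta$, using monotone convergence on its left side. The result is the second identity.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{ground}]
By (F2) and Jensen's inequality, $h_{a}+h_{b}\ge\exp(-\lambda\sup_{x}\E_{x}[\tau])>0$. So $f_{\pm}$ are bounded away from $0$ and $\infty$, and (F1) gives the first claim.

Note that $f_{\pm}=fe^{\pm\psi}$ and that $f(i)=Y_{ii}^{-1/2}$ for $i\in\{a,b\}$. By \eqref{green} and \eqref{cosh},
\begin{align*}
\cE_{\lambda m}(f_{\pm},v)
&=(1-e^{\pm\theta}\sech\theta)\frac{v(a)}{f(a)}+(e^{\pm\theta}-\sech\theta)\frac{v(b)}{f(b)}
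=\pm\tanh\theta\Big(e^{\pm\theta}\frac{v(b)}{f(b)}-\frac{v(a)}{f(a)}\Big).
\end{align*}
Put $v=fe^{\mp\psi}w$. The right side becomes $\pm\tanh\theta\,(w(b)-w(a))$. By the product and chain rules, the left side becomes
\[
\cE_{\lambda m}(f,fw)-\int f^{2}w\,\dd\Gamma(\psi)\pm\int f^{2}\,\dd\Gamma(\psi,w).
\]
Subtracting the two resulting equations gives \eqref{flux}. Adding them gives $\cE_{\lambda m}(f,fw)=\int f^{2}w\,\dd\Gamma(\psi)$. The product rule also gives
\begin{align}\label{product}
\cE_{\lambda m}(fv,fw)=\int f^{2}\,\dd\Gamma(v,w)+\cE_{\lambda m}(f,fvw),
\end{align}
and \eqref{gs} follows.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{reduce}]
Let $F''=(1+g)F$ on $[0,\theta]$, and let $w\in\cA$. By \eqref{gs}, the chain rule, and \eqref{flux},
\begin{align*}
\cE_{\nu}(fF(\psi),fw)
&=\int f^{2}F'(\psi)\,\dd\Gamma(\psi,w)+\int f^{2}F''(\psi)w\,\dd\Gamma(\psi)\\
&=\int f^{2}\,\dd\Gamma\big(\psi,F'(\psi)w\big)=\tanh\theta\,\big(F'(\theta)w(b)-F'(0)w(a)\big).
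\end{align*}
Take $F=h_{i}^{\ch}$. The right side vanishes if $w(a)=w(b)=0$, so the uniqueness in (F2) gives the formula for $h_{i}$. For $w=h_{j}^{\ch}(\psi)$, integration by parts shows that the last bracket equals $Y_{ij}^{\ch}$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{oneway}]
Jensen's inequality gives $\inf u>0$. By the Markov property,
\[
u_{1}:=\E_{x}[\tau e^{-\lambda\tau}]=Gu,\qquad u_{2}:=\E_{x}[\tau^{2}e^{-\lambda\tau}]=2Gu_{1}.
\]
Put $t:=u_{1}/u$. Then $t,v\in\cA$ are nonnegative and vanish at $b$. Let $w\in\cA$ with $w(b)=0$. We have $\cE_{\lambda m}(\gamma,w)=\int w\,\dd\rho$ by \eqref{green} or (F3). The identity \eqref{product} holds with $u$ in place of $f$, and then its last term vanishes by (F2). Hence
\begin{align}\label{two}
\int u^{2}\,\dd\Gamma(t,w)=\int u^{2}w\,\dd m,\qquad\int u^{2}\,\dd\Gamma(v,w)=\int w\,\dd\hat\rho .
\end{align}
It follows that $\E_{\lambda}[\tau]=\int t\,\dd\hat\rho=\int u^{2}v\,\dd m$. Similarly,
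\begin{align*}
\E_{\lambda}[\tau^{2}]=\frac1p\cE_{\lambda m}(\gamma,u_{2})=2\int u^{2}vt\,\dd m
=2\int u^{2}\,\dd\Gamma(t,vt)=2\int u^{2}v\,\dd\Gamma(t)+\int t^{2}\,\dd\hat\rho .
\end{align*}
Since $\int t^{2}\,\dd\hat\rho\ge(\E_{\lambda}[\tau])^{2}$, we obtain $\Var_{\lambda}[\tau]\ge2\int u^{2}v\,\dd\Gamma(t)$.

Now use $v\le r+(v-r)_{+}$. By \eqref{two} and the Cauchy--Schwarz inequality,
\[
\int u^{2}(v-r)_{+}\,\dd m=\int_{\{v>r\}}u^{2}\,\dd\Gamma(t,v)
\le\Big(\int u^{2}v\,\dd\Gamma(t)\Big)^{1/2}\Big(\int_{\{v>r\}}\frac{u^{2}}{v}\,\dd\Gamma(v)\Big)^{1/2}.
\]
The last integral equals $\int u^{2}\,\dd\Gamma(v,\ln_{+}(v/r))=\int\ln_{+}(v/r)\,\dd\hat\rho$, again by \eqref{two}.
\end{proof}

\section{Examples}\label{examples}

\subsection{Reversible Markov chains}\label{chains}

Consider a finite, irreducible chain in continuous time whose rates satisfy $\pi_{x}q_{xy}=\pi_{y}q_{yx}$, and let $a\neq b$ be any two states. This includes the usual lattice discretizations of diffusion in a cell. Join each pair of states with $q_{xy}>0$ by a unit interval, and let $M$ be the resulting metric graph with length measure $m_{0}$. Put
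\[
\cE(u,v)=\sum_{\{x,y\}}\pi_{x}q_{xy}\int_{[x,y]}u'v',\qquad m=\sum_{x}\pi_{x}\delta_{x}.
\]
For $\nu=\lambda m$, the solutions in (F2) are linear on the edges and solve the backward equation of the chain at the vertices. So $\tau$ and $R$ have the same laws as the hitting and commute times of the chain, and section~\ref{math} applies.

In particular, without inactivation, Theorem~\ref{order} gives
\begin{align}\label{third}
\Var[R]\ge\frac{T^{2}}{3},\qquad
\E\Big[\min_{n\le N}R_{n}\Big]\le T\,\E\Big[\min_{n\le N}R^{0}_{n}\Big]\quad\text{for every }N\ge1,
\end{align}
where $R_{n}$ and $R_{n}^{0}$ are independent copies of $R$ and $R^{0}$. For the second bound, note that the minimum is concave in each variable, and replace the variables one at a time. Thus the fastest of $N$ searchers gains least over a single searcher in an empty channel. Simple random walk on a long path shows that both bounds are sharp.

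\subsection{Diffusion with reflecting obstacles}\label{domain}

Let $\Omega\subset\R^{d}$ be a bounded, connected Lipschitz domain, whose boundary includes the surfaces of the obstacles. Let the source and target be nonempty open sets $U_{a},U_{b}\subset\Omega$ with disjoint closures. Let $M$ be $\overline\Omega$ with $\overline{U_{a}}$ and $\overline{U_{b}}$ collapsed to points $a$ and $b$ (see \cite{chen} for this construction). Let $\cF$ be the closure in $H^{1}(\Omega)$ of the Lipschitz functions that are constant on each of these two sets, and put
\[
\cE(u,v)=D\int_{\Omega}\nabla u\cdot\nabla v\,\dd x.
\]
Let $m_{0}$ be the image of Lebesgue measure and let $m$ be its restriction to $M\setminus\{a,b\}$. The source is then a well-mixed compartment in which the searcher spends no time. Collapsing the target has no effect on $\tau$.

The mean FPT is bounded by Stampacchia's truncation argument, which uses only the Sobolev inequality in $\Omega$. Hence this is a reversible searcher. The same is true with a bounded, measurable, uniformly elliptic diffusivity in divergence form and a bounded potential.

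Let $L$ be the infimum of the lengths of polygonal paths in $\Omega$ from $U_{a}$ to $U_{b}$.

\begin{proposition}\label{geo}
For constant diffusivity $D$ and no potential, $T_{\infty}=L^{2}/D$.
\end{proposition}

\begin{proof}
Let $w$ be the path distance from $U_{a}$, truncated at $L$ and divided by $L$. Then $w(b)-w(a)=1$ and $\Gamma(w)\le(D/L^{2})m$. Hence $\Res(\phi)\int\phi^{2}\,\dd m\ge L^{2}/D$ for every $\phi$.

Conversely, let $\omega:[0,1]\to\Omega$ be a polygonal path from $U_{a}$ to $U_{b}$ with constant speed $L'$. Let $\chi$ be a smooth probability density whose support is so small that each translate $\omega+z$ with $z\in\operatorname{supp}\chi$ is also such a path. Then $n(x):=\int_{0}^{1}\chi(x-\omega(s))\,\dd s$ is a probability density. If $w(b)-w(a)=1$, then integrating along the translates gives
\[
1\le L'\int|\nabla w|\,n\,\dd x\le L'\Big(\int|\nabla w|^{2}n\,\dd x\Big)^{1/2}.
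\]
So $\Res(\phi)\le L'^{2}/D$ whenever $\phi^{2}\ge n$. Take
\[
\phi^{2}=\eps+\max\big\{n,\ \|n\|_{\infty}\big(1-\operatorname{dist}(\cdot,U_{a}\cup U_{b})/\eps\big)\big\}.
\]
This $\phi$ is allowed in \eqref{Tinf}, and $\int\phi^{2}\,\dd m\to\int n\,\dd m\le1$ as $\eps\to0$. Hence $T_{\infty}\le L'^{2}/D$.
\end{proof}

In the next two examples, $d\ge2$ and $\Omega$ is a \emph{slab geometry}. This means that $\Omega$ is a box with obstacles removed from the part $0\le x_{1}\le\ell$, and that $U_{a}=\Omega\cap\{x_{1}<0\}$ and $U_{b}=\Omega\cap\{x_{1}>\ell\}$. Note that $L\ge\ell$.

\subsection{Many small obstacles}\label{lattice}

Suppose that the slab is tiled by cubes of side $\eps$, and remove from each cube a centered ball of radius $r\eps$, where $r\in(0,1/2)$ is fixed. Straight paths cross the slab, so $L=\ell$ and \eqref{old} does not see the obstacles.

Let $h$ be the function $h_{b}$ for $\nu=0$. By symmetry, $h$ is $x_{1}/\ell$ plus a smooth periodic corrector. Since $T=m(M)/\cE(h,h)$, the function $e:=TD|\nabla h|^{2}$ has mean one on each perforated cube, and it is bounded by a constant depending only on $r$ and $d$. Moreover $T=\ell^{2}/D_{\eff}$, where $D_{\eff}$ is the homogenized diffusivity. We have $D_{\eff}<D$, because $x_{1}/\ell$ does not minimize the energy.

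The Poincar\'e inequality on each perforated cube gives $\int\phi^{2}(e-1)\,\dd m\le K\eps\|\nabla\phi\|\,\|\phi\|$, where $K=K(r,d)$ and the norms are in $L^{2}(m)$. Put $\delta:=K^{2}\lambda\eps^{2}/(4D)$ and $s:=\lambda/(1+\delta)$. Then
\[
\frac{sT}{\Res(\phi)}\le s\int\phi^{2}e\,\dd m\le D\|\nabla\phi\|^{2}+s\Big(1+\frac{sK^{2}\eps^{2}}{4D}\Big)\|\phi\|^{2}\le\cE_{\lambda m}(\phi,\phi).
\]
By Theorem~\ref{concave}, $\lambda T/(1+\delta)\le\Psi(\lambda)\le\lambda T$. Concavity then gives
\[
T\ge\Psi'(\lambda)\ge\frac{\Psi(2\lambda)-\Psi(\lambda)}{\lambda}\ge T(1-4\delta).
\]
Therefore \eqref{sum2} implies that
\begin{align}\label{hom}
\E_{\lambda}[\tau]\sim\frac{\ell}{2\sqrt{D_{\eff}\lambda}}\qquad\text{if }\frac{D}{\ell^{2}}\ll\lambda\ll\frac{D}{\eps^{2}}.
\end{align}
In this range, the obstacles delay the signal by the factor $\sqrt{D/D_{\eff}}$. This is the square root of their effect without inactivation. The geodesic formula \eqref{old} cannot take over until the searcher is inactivated on the scale of a single obstacle.

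\subsection{Arbitrary obstacles}\label{arbitrary}

We now show that concavity and the bound $\Psi'\ge\ell^{2}/D$ are the only constraints under strong attenuation.

\begin{theorem}\label{all}
For a function $\Phi:(0,\infty)\to[0,\infty)$, the following are equivalent.
\begin{enumerate}[(a)]
\item There are slab geometries of thickness $\ell$, with functions $\Psi_{j}$, and numbers $N_{j}\to\infty$ such that $N_{j}^{-2}\Psi_{j}(N_{j}^{2}\lambda)\to\Phi(\lambda)$ for every $\lambda>0$.
\item The function $\Phi$ is concave and $\Phi(\lambda)-\lambda\ell^{2}/D$ is nondecreasing.
\end{enumerate}
When (a) holds, the FPTs $\tau_{j}$ of these geometries satisfy $N_{j}\,\E_{N_{j}^{2}\lambda}[\tau_{j}]\to(\sqrt\Phi)'(\lambda)$ wherever $\Phi$ is differentiable.
\end{theorem}

\begin{proof}
Theorem~\ref{concave} and Proposition~\ref{geo} show that (a) implies (b). The last claim follows from \eqref{sum2}, since the derivatives of convergent concave functions converge wherever the limit is differentiable.

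Assume (b), and choose units with $\ell=D=1$. It suffices to treat $d=2$, since taking the product with a unit cube does not change the matrix $Y$. The supporting lines of $\Phi$ at the positive rationals have the form $\alpha_{i}\lambda+\beta_{i}$ with $\alpha_{i}\ge1$ and $\beta_{i}\ge0$. Fix $n$ and $N$. For $i\le n$ and an integer $J$, define
\[
W_{i}(x)=e^{2N\sqrt{\beta_{i}}\min\{x,1-x\}},\qquad
w_{i}(x)=W_{i}(x)\Big(\alpha_{i}+\sqrt{\alpha_{i}^{2}-1}\,\cos(2\pi Jx)\Big).
\]
Connect the source to the target by the tubes $\{|x_{2}-y_{i}|<\delta w_{i}(x_{1})/2\}$, where the $y_{i}$ are distinct and $\delta$ is small. The rest of the slab is filled by obstacles. We compute $Y$ at the rate $N^{2}\lambda$, and we let $\delta\to0$, then $J\to\infty$, then $N\to\infty$.

\emph{Thin tubes.} The quadratic form of $Y$ is the minimal energy with given values at $a$ and $b$. After the substitution $x_{2}-y_{i}=\delta z$, the energy divided by $\delta$ is the integral of $u_{x_{1}}^{2}+\delta^{-2}u_{z}^{2}+N^{2}\lambda u^{2}$ over fixed Lipschitz domains. Functions of $x_{1}$ alone give an upper bound. The minimizers are bounded in $H^{1}$, and their weak limits do not depend on $z$, which gives the matching lower bound. Hence $Y/\delta$ converges to the sum over $i$ of the matrices of the one-dimensional energies $\int_{0}^{1}w_{i}(u'^{2}+N^{2}\lambda u^{2})\,\dd x$.

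\emph{Fine corrugation.} The $i$th matrix is a continuous function of the transfer matrix of the system $u'=I/w_{i}$, $I'=N^{2}\lambda w_{i}u$. As $J\to\infty$, we have $1/w_{i}\to1/W_{i}$ and $w_{i}\to\alpha_{i}W_{i}$ weakly-$*$ in $L^{\infty}$. So the transfer matrix converges to that of
\[
(W_{i}u')'=N^{2}\alpha_{i}\lambda W_{i}u.
\]

\emph{Strong attenuation.} Put $k_{i}=N\sqrt{\alpha_{i}\lambda+\beta_{i}}$ and $\kappa_{i}=N\sqrt{\beta_{i}}$. On $[0,1/2]$, the solutions of the last equation are combinations of $e^{-\kappa_{i}x\pm k_{i}x}$. Using the solutions that are even and odd about $x=1/2$, we find that
\[
c^{(i)}=\frac{k_{i}^{2}}{k_{i}\sinh k_{i}-\kappa_{i}(\cosh k_{i}-1)},\qquad
Y_{aa}^{(i)}=Y_{bb}^{(i)}=\kappa_{i}+k_{i}\coth\frac{k_{i}}{2}-c^{(i)}.
\]
For fixed $\lambda>0$, it follows that $\ln c^{(i)}=-k_{i}+O(\ln N)$ and $\ln Y_{aa}^{(i)}=O(\ln N)$. By \eqref{cosh}, the attenuation of the $n$ tubes together satisfies
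\[
\frac{\theta^{2}}{N^{2}}\to\Phi_{n}(\lambda):=\min_{i\le n}(\alpha_{i}\lambda+\beta_{i}).
\]

For each $n$, we can therefore choose $N=N_{n}\ge n$, then $J$, then $\delta$, so that $N^{-2}\Psi(N^{2}\lambda)$ is within $1/n$ of $\Phi_{n}(\lambda)$ at the first $n$ positive rationals. These functions converge to $\Phi$ at every positive rational. They are monotone and $\Phi$ is continuous, so they converge everywhere.
\end{proof}

\section{Discussion}

\subsection{The effect of obstacles at a finite rate}

Compare a slab that contains obstacles with the empty slab, and choose the two inactivation rates so that the round trip yields are equal. By \eqref{sum2}, the ratio of the conditional mean round trip times is $D\Psi'(\lambda)/\ell^{2}$. By Theorem~\ref{concave} and Proposition~\ref{geo}, this ratio moves monotonically from $DT/\ell^{2}$ down to $(L/\ell)^{2}$. In this sense, observation (ii) of \cite{ma} holds at every rate and in every geometry.

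It is essential to compare equal yields. Taking $\Phi(\lambda)=\lambda\ell^{2}/D+\beta$ with $\beta>0$ in Theorem~\ref{all} gives obstacles that make the conditional FPT \emph{shorter} than in the empty slab at the same rate. Taking $\Phi$ with a corner gives a conditional mean that drops abruptly as the survivors switch to another route.

The reduction in delay is tied exactly to variability. Let $C(\lambda)$ and $C^{\ch}(\lambda)$ be the left and right sides of the second inequality in \eqref{coreq}, and let $y:=-\ln\P(R<\sigma)$. Then $C=-\dd\ln\E_{\lambda}[R]/\dd y$, and so \eqref{sum2} gives $C-C^{\ch}=-\dd\ln\Psi'/\dd y$. Hence
\[
\int_{0}^{\infty}(C-C^{\ch})\,\dd y=\ln\frac{DT}{L^{2}},
\]
and the integrand is nonnegative. The total excess variability over all rates is the logarithm of the delay factor that inactivation removes.

\subsection{Other initial conditions}

Theorems~\ref{concave} and \ref{order} require the source to be a single state or a well-mixed compartment. The limit on precision does not. In the next result, no source is collapsed.

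\begin{proposition}\label{initial}
Suppose the searcher starts with a bounded density $\varrho$ with respect to $m$. Let $p:=\P(\tau<\sigma)$ and $\Lambda:=m(M)\int\varrho^{2}\,\dd m$. Then for every $\lambda>0$,
\[
\Var_{\lambda}[\tau]\ge\frac{2\,(\E_{\lambda}[\tau]-1/\lambda)_{+}^{2}}{\ln(1+\Lambda/p^{2})}.
\]
\end{proposition}

\begin{proof}
In the notation of Lemma~\ref{oneway}, we have $\lambda\int\gamma^{2}\,\dd m\le\cE_{\lambda m}(\gamma,\gamma)=\int\gamma\varrho\,\dd m$. The Cauchy--Schwarz inequality then gives
\[
\int v\,\dd\hat\rho=p^{-2}\int\gamma\varrho\,\dd m\le\frac{1}{\lambda p^{2}}\int\varrho^{2}\,\dd m.
\]
Take $r=1/(\lambda m(M))$ in \eqref{onewayeq}. Its last term is at most $1/\lambda$, since $u\le1$. By Jensen's inequality, $\int\ln_{+}(v/r)\,\dd\hat\rho\le\ln(1+\Lambda/p^{2})$.
\end{proof}

If the searcher starts uniformly in some region, then $\Lambda$ is the ratio of the volume of the cytosol to the volume of that region. The geometry enters the bound only through the logarithm of this ratio.

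\subsection{Relations to other prior work}

Meerson and Redner \cite{meerson} computed conditional FPT statistics at every rate for a mortal searcher on a half-line. Theorem~\ref{order} shows that one-dimensional problems bound the variability in all other geometries. Grebenkov and Rupprecht \cite{grebenkov} derived bounds for mortal searchers that concern $\min\{\tau,\sigma\}$ rather than the conditional FPT.

Several of our tools have precedents. The quantity $\theta$ in \eqref{cosh} is the image attenuation of a two-port in electrical filter theory. Devyver, Fraas, and Pinchover \cite{devyver} used the geometric mean and the logarithmic ratio of two positive solutions to construct optimal Hardy weights, and the interior part of Lemma~\ref{ground} is their computation. Formula \eqref{var} is a two-terminal relative of the formulas of Holland \cite{holland} and Nadin \cite{nadin} for principal eigenvalues. Nadin deduced monotonicity in the period of a periodic medium, and Conforti and Tamanini \cite{conforti} proved a similar monotonicity for the entropic transport cost. Formula \eqref{Tinf} is an extremal length in the sense of \cite{duffin}, and the thin tube limit is classical \cite{hale}.

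Without inactivation, projection onto the committor $h_{b}$ is known to preserve reactive fluxes and mean passage times \cite{berezhkovskii,lu}. The function $\psi$ plays this role for mortal searchers, and Theorem~\ref{order} says what the projection does to the rest of the distribution.

Aldous and Shepp \cite{aldous} showed that the Erlang law is the least variable absorption time for a given number of states. Their bound vanishes as the number of states grows, whereas \eqref{third} shows that detailed balance gives a bound independent of that number. Nonconcentration of one-way hitting times was studied by Norris, Peres, and Zhai \cite{norris}. Chiclana \cite{chiclana} recently proved variance lower bounds for reversible chains that lose a logarithmic factor, which is unavoidable for one-way trips. The proof of Lemma~\ref{oneway} follows the same strategy of pairing the variance identity with the voltage, applied here to the conditioned process. Theorem~\ref{order} shows that round trips lose no logarithm, and it identifies the extremal law. Finally, \eqref{sum4} resembles the thermodynamic uncertainty relation for FPTs \cite{gingrich}, with lost molecules in place of entropy production.

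\subsection{Conclusion}

We have shown that inactivation reduces the delay caused by obstacles monotonically, that the empty channel gives the most precise round trip at every yield, and that concavity describes everything obstacles can do to the conditional mean under strong attenuation. Our proofs use detailed balance and exponential lifetimes, so they do not cover the nongradient drifts or gamma lifetimes allowed in \cite{lawley}. It also remains open whether independently placed random obstacles can produce a corner in the limiting function $\Phi$.

\end{document}
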